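\documentclass{article}

\usepackage{indentfirst}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\def\co{\colon\thinspace}
\newcommand{\Nd}{\mathrm{Nd}}
\newcommand{\lk}{\mathrm{lk}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Manifolds obtained by Dehn surgery on exactly $n$ knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every positive integer $n$ there is a closed
$3$--manifold which is the $0$--surgery on exactly $n$ knots in $S^3$.
These knots are hyperbolic and have genus one. The proof translates
$0$--surgeries into band moves, and band moves into surgeries with
large denominator.
\end{abstract}

\section{Introduction}

A basic question about Dehn surgery is: how many knots in $S^3$ have a
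surgery yielding a given manifold? The slope $0$ is of special
interest because of its relation to $4$--manifolds. Gabai \cite{G3}
proved that only the unknot yields $S^1\times S^2$. At the other
extreme, Osoinach \cite{Os} found a manifold which is the
$0$--surgery on infinitely many knots, answering Problem~3.6(D) in
Kirby's list \cite{Ki}.

Our main result says that every number in between occurs. Throughout,
$3$--manifolds are oriented and $\cong$ means orientation-preserving
homeomorphism. Knots are counted up to isotopy, without orientation.

\begin{thm}\label{thm:Main}
For every integer $n\ge1$ there are infinitely many closed
$3$--manifolds $Y$ such that exactly $n$ knots $K\subset S^3$ satisfy
$$S^3_0(K)\cong Y.$$
These $n$ knots are hyperbolic and have genus one.
\end{thm}

Since $b_1(Y)=1$, no other slope can yield $Y$. Thus $Y$ has exactly
$n$ descriptions as surgery on a knot. The theorem also shows that
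genus one knots are not determined by their $0$--surgeries, even up to
a bounded ambiguity.

The manifolds in the theorem come from the following construction. We
write $E(L)$ for the exterior of a link $L\subset S^3$.

\begin{defn}\label{defn:Y}
Let $L=L_1\cup L_2$ be an oriented link, with meridians $\mu_i$ and
Seifert longitudes $\lambda_i$. Put $f=1-2\,\lk(L_1,L_2)$. Let $Y(L)$
be the closed manifold obtained from $E(L)$ by gluing its two boundary
tori via a homeomorphism $g$ with
$$g_*(\mu_1)=\mu_2,\qquad g_*(\lambda_1)=-\lambda_2-f\mu_2.$$
The image of $\partial E(L)$ is a nonseparating torus
$T_0\subset Y(L)$.

Let $b$ be a band joining $L_1$ to $L_2$ which is coherent with the
orientations, and let $L_b$ be the knot obtained by surgering $L$
along $b$. We call $b$ an {\it unknotting band} if $L_b$ is the
unknot. In this case a small circle around the waist of $b$ becomes a
knot
$$K(b)\subset S^3_{+1}(L_b)\cong S^3.$$
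\end{defn}

The manifold $Y(L)$ does not change if we exchange $L_1$ and $L_2$, or
reverse both orientations. We will see that $S^3_0(K(b))\cong Y(L)$
for every unknotting band $b$. So a link with several unknotting bands
gives several candidates. The main work is to find links for which one
can list all the knots yielding $Y(L)$. We do this for certain
composite links. The simplest ones give the following result.

\begin{thm}\label{thm:UOne}
Let $J$ be a hyperbolic knot, and let $H_+,H_-$ be the two oriented
Hopf links. Then $J$ has unknotting number one if and only if at least
one of $Y(J\#H_+)$ and $Y(J\#H_-)$ is obtained by surgery on a knot
in $S^3$.
\end{thm}

This paper can be compared with Ni \cite{Ni}, where all knots in a
product $F\times I$ with a surgery yielding $F\times I$ are
determined. We also seek a complete list of knots with a prescribed
surgery. Lower bounds for the length of such lists go back to
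Lickorish \cite{Li1}, Brakes \cite{Br} and Kawauchi \cite{Ka2}; see
\cite{MP,KS} for recent work on the slope $0$. Complete lists of
length one were obtained by Gabai \cite{G3}, by Baldwin and Sivek
\cite{BS} for an infinite family of genus one knots, and by Merz and
Santoro \cite{MS} for untwisted and most twisted Whitehead doubles. To
our knowledge, no manifold had been shown to be the $0$--surgery on
more than one but only finitely many knots, and no genus one knot was
known to share its $0$--surgery with another knot.

Several ideas in the proof come from earlier work. Merz and Santoro
\cite{MS} passed from genus one knots to unknotting bands in the case
where $L$ bounds an annulus. The use of Brunnian links to produce
several surgery descriptions is in the spirit of \cite{Br,Ka2}. We
recognize cores of surgeries as short geodesics, as Lackenby does in
\cite{La}. That argument needs a large denominator, and a theorem of
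Eudave-Mu\~noz \cite{EM} is what allows us to apply it to the slope
$0$.

All of our manifolds are toroidal, and we do not obtain hyperbolic
examples. We also do not know whether infinitely many genus one knots
can have the same $0$--surgery.

The paper is organized as follows. Section~2 collects the results we
quote. In Section~3, we relate surgeries on $Y(L)$ to bands, and treat
hyperbolic links as a warm-up. In Section~4, we reduce the problem for
composite links to a problem about rational tangles, and prove
Theorem~\ref{thm:UOne}. In Section~5, we solve the tangle problem for
a family of knots and prove Theorem~\ref{thm:Main}.

\section{Preliminaries}

In this section we review the facts about surgery, tangles and
hyperbolic manifolds that we need.

\subsection{Surgery on knots}

\begin{thm}[Gordon--Luecke \cite{GL}]\label{thm:GL}
The meridian is the only slope on a nontrivial knot in $S^3$ whose
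surgery yields $S^3$.\qed
\end{thm}

\begin{thm}[Gabai {\cite[Corollary~8.3]{G3}}]\label{thm:Genus}
The genus of $K\subset S^3$ equals the least genus of a closed
nonseparating orientable surface in $S^3_0(K)$.\qed
\end{thm}

\begin{thm}[Gabai \cite{GSurg}]\label{thm:SolidTorus}
Suppose $K$ is a knot in a solid torus which does not lie in a ball,
and $V'$ is the result of a nontrivial surgery on $K$. Then one of the
following holds.

1) $V'$ is a solid torus, and $K$ is a $0$-- or $1$--bridge braid.

2) $V'$ has a closed connected summand $W$ with
$1<|H_1(W)|<\infty$.

3) $V'$ is irreducible and $\partial V'$ is incompressible.\qed
\end{thm}

In Case 1), if $K$ is a $1$--bridge braid which is not $0$--bridge,
then the slope is an integer \cite[Lemma~3.2]{G1bridge}. If $K$ is a
$(p,q)$--cable of the core with winding number $p\ge2$, then the slope
has the form $(kpq\pm1)/k$ \cite{Go}.

\subsection{Tangles and bands}

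Let $\Sigma(J)$ be the double cover of $S^3$ branched over a link $J$.
We use the correspondence of Montesinos \cite{Mo}. The double cover of
a sphere branched at four points is a torus. Slopes on this torus
correspond to essential simple closed curves on the four-punctured
sphere, and also to rational tangles bounded by the sphere. The curve
corresponding to a rational tangle bounds a disk separating its two
strands. A two-string tangle is rational if and only if its double
branched cover is a solid torus \cite{Li2}, so replacing one rational
tangle by another amounts to Dehn surgery in the cover.

The {\it distance} between two rational tangles is the distance
between their slopes. Tangles at even distance pair the four endpoints
in the same way. A replacement at distance $2$ is a crossing change.

A {\it decomposing sphere} for a link meets the link in two points and
exhibits it as a nontrivial connected sum.

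\begin{thm}[Eudave-Mu\~noz \cite{EM}]\label{thm:EM}
Suppose a composite link is obtained from the unknot by surgery along
a band. Then some decomposing sphere for the link crosses the band in
exactly one arc.\qed
\end{thm}

The next statement is Kawauchi's theorem on almost identical
imitations \cite[Theorem~1.1]{Ka1}, applied to arcs in a ball.

\begin{thm}[Kawauchi]\label{thm:Kawauchi}
Let $\tau^0=\tau^0_1\cup\dots\cup\tau^0_m$ be a union of $m\ge2$
disjoint proper arcs in a ball. There is another such union
$\tau=\tau_1\cup\dots\cup\tau_m$, with
$\partial\tau_j=\partial\tau_j^0$, such that

1) $\tau\backslash\tau_j$ is isotopic to $\tau^0\backslash\tau^0_j$
relative to the boundary of the ball, for each $j$;

2) the exterior of $\tau$ is hyperbolic with totally geodesic
boundary. In particular, it contains no essential sphere, disk,
annulus or torus.\qed
\end{thm}

\subsection{Hyperbolic manifolds}

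The {\it normalized length} of a slope on a cusp torus is its length
divided by the square root of the area of the torus. Hodgson and
Kerckhoff \cite{HK} proved that for every $\varepsilon>0$ there is a
constant $R$, independent of the manifold, with the following
property: filling a one-cusped hyperbolic manifold along a slope of
normalized length at least $R$ gives a hyperbolic manifold in which
the core is isotopic to a geodesic of length less than $\varepsilon$.
See also \cite[Corollary~6.13]{FPS}.

\begin{lem}\label{lem:Short}
For every $\varepsilon>0$ the following holds for all sufficiently
large $s$. If $k\subset S^3$ is any knot such that $S^3_{\pm1/s}(k)$
is hyperbolic, then the core of the surgery is isotopic to a simple
closed geodesic of length less than $\varepsilon$.
\end{lem}
\begin{proof}
Assume $s\ge2$. Clearly $k$ is not the unknot or a torus knot. If $k$
is a satellite, then its companion torus compresses after the surgery.
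The surgery is a homology sphere, so we are in Case 1) of
Theorem~\ref{thm:SolidTorus}. But $\pm1/s$ is not an integer, and it
is not of the form $(spq\pm1)/s$ with $|pq|\ge2$. Hence $k$ is
hyperbolic.

The maximal cusp torus of $k$ has area $A\ge\sqrt3/2$. The meridian
has length at most $2\pi$ by the Gromov--Thurston theorem \cite{BH}.
If the surgery slope has length $l$, then $sA\le2\pi l$. So
$l/\sqrt A\ge s\sqrt A/(2\pi)>s/7$, and it suffices to take $s\ge7R$.
\end{proof}

\begin{lem}\label{lem:Involutions}
Let $\Sigma$ be a closed hyperbolic $3$--manifold, and let
$X\subset\Sigma$ be the exterior of a knot, with $X$ hyperbolic.
Suppose $\iota_0,\iota_1$ are homotopic orientation-preserving
involutions of $\Sigma$ which preserve $X$ and have fixed points in
$X$. Then $\iota_0|X$ and $\iota_1|X$ are conjugate by a homeomorphism
of $X$ homotopic to the identity.
\end{lem}
\begin{proof}
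By the orbifold theorem \cite{BP} and Mostow--Prasad rigidity,
$\iota_r|X$ is conjugate to an isometry $j_r$ of $X$ by a
homeomorphism homotopic to the identity. The isometries $j_0,j_1$
generate a finite group which preserves the meridian slope, so its
action extends to $\Sigma$. They induce the same outer automorphism of
$\pi_1(\Sigma)$. By a theorem of Borel \cite{CR}, a finite group
acting effectively on a closed aspherical manifold with centerless
fundamental group injects into the outer automorphism group. Hence
$j_0=j_1$.
\end{proof}

\section{A warm-up case}\label{sect:WarmUp}

In this section we describe the integer surgeries on a knot in $Y(L)$
which meets $T_0$ once. This is enough to handle hyperbolic links.

\begin{lem}\label{lem:Band}
Suppose a knot $K^*\subset Y(L)$ meets $T_0$ transversely in one
point. Let $\beta\subset E(L)$ be the arc obtained by cutting $K^*$
there. Then the integer slopes on $K^*$ correspond bijectively to the
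coherent bands $b$ with core $\beta$. The surgery corresponding to $b$
yields $S^3_{+1}(L_b)$, and its core is isotopic to a small circle
around the waist of $b$.
\end{lem}
\begin{proof}
Let $W=\Nd(L)\cup\Nd(\beta)$ and $G=S^3\backslash\mathrm{int}(W)$.
Then
$$\partial G=R_1\cup A\cup R_2,$$
where $R_i\subset\partial\Nd(L_i)$ is a once-punctured torus,
$g(R_1)=R_2$, and $A$ is an annulus around $\beta$.

After an integer surgery on $K^*$, the complement of $G$ is the union
of a product $R_1\times I$ and the new solid torus. They are glued
along an annulus which is longitudinal on the solid torus. So this
complement is again a product $R_1\times I$, with
$(\partial R_1)\times I=A$, and the core of the surgery is isotopic to
the core of $A$. Changing the slope by one changes the product
structure on $A$ by a Dehn twist.

Choose disjoint proper arcs $\alpha_\mu,\alpha_\lambda\subset R_1$
representing $\mu_1,\lambda_1$. They cut $R_1$ into a disk. Hence the
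surgered manifold is obtained from $G$ by attaching two-handles along
$$d=\partial(\alpha_\mu\times I),\qquad
u=\partial(\alpha_\lambda\times I),$$
and then a three-handle. In $H_1(\partial G)$ we have
\begin{equation}\label{eq:du}
[d]=\mu_1-\mu_2,\qquad [u]=\lambda_1+\lambda_2+f\mu_2.
\end{equation}

The curve $d$ bounds a disk $D\subset W$. This disk consists of a
meridian disk of each $\Nd(L_i)$ and a rectangle in $\Nd(\beta)$
containing $\beta$. Let $b$ be the band with core $\beta$ which is
perpendicular to this rectangle. Cutting $W$ along $D$ gives a tubular
neighborhood of $L_b$. So attaching the first two-handle to $G$ gives
$E(L_b)$, and $u$ is a longitude of $L_b$. By (\ref{eq:du}), the band
is coherent, and the framing of $u$ is
$$2\,\lk(L_1,L_2)+f=1.$$
The surgered manifold is therefore $S^3_{+1}(L_b)$. The core of $A$
encircles the waist of $b$. Finally, a Dehn twist in $A$ adds a full
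twist to $b$, and any two coherent bands with core $\beta$ differ by
full twists.
\end{proof}

\begin{prop}\label{prop:Bands}
If $b$ is an unknotting band for $L$, then
$S^3_0(K(b))\cong Y(L)$.

Conversely, suppose $Y(L)$ is irreducible, and every nonseparating
torus in $Y(L)$ is taken to $T_0$ by an orientation-preserving
homeomorphism of $Y(L)$. Then every knot $K$ with $S^3_0(K)\cong Y(L)$
has genus one, and is equal to $K(b)$ for some unknotting band $b$.
\end{prop}
\begin{proof}
Given $b$, isotope $g$ so that it matches the two ends of the core of
$b$. By Lemma~\ref{lem:Band}, $K(b)$ is the core of a surgery taking
$Y(L)$ to $S^3$. So $Y(L)$ is a surgery on $K(b)$. The slope is $0$
because $b_1(Y(L))>0$.

Now suppose $S^3_0(K)\cong Y(L)$. By Theorem~\ref{thm:Genus}, $K$ has
genus one. A genus one Seifert surface caps off to a nonseparating
torus which meets the dual knot $K^*$ once. We may assume this torus
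is $T_0$. The surgery on $K^*$ which gives back $S^3$ is integral. By
Lemma~\ref{lem:Band}, $S^3\cong S^3_{+1}(L_b)$ for a coherent band
$b$, and $K$ encircles the waist of $b$. By Theorem~\ref{thm:GL},
$L_b$ is the unknot.
\end{proof}

When $L$ is hyperbolic, $Y(L)$ is irreducible and $T_0$ is its only
incompressible torus up to isotopy. So the knots yielding $Y(L)$ are
exactly the knots $K(b)$. The difficulty is to list the unknotting
bands. For this reason we turn to composite links.

\section{From bands to rational tangles}\label{sect:Tangles}

\begin{defn}\label{defn:Ball}
An {\it unknotting ball of order $s$} for a knot $J$ is a ball $B$
which meets $J$ in a rational tangle, together with a rational tangle
at distance $s$ whose substitution turns $J$ into an unknot $U_B$. Let
$\kappa_B\subset\partial B$ be the curve corresponding to the tangle
$J\cap B$. It is disjoint from $U_B$, so it becomes a knot
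$$K(B)\subset S^3_{+1}(U_B)\cong S^3.$$
\end{defn}

In this section $J$ is a hyperbolic knot, $s\ge2$ is even, and $H$ is
a $(2,\pm s)$ torus link with any orientation. Our goal is the
following proposition.

\begin{prop}\label{prop:Reduce}
Suppose $s=2$, or $\Sigma(J)$ is not a lens space. Then every knot $K$
with $S^3_0(K)\cong Y(J\#H)$ has genus one, and is equal to $K(B)$ for
some unknotting ball $B$ of order $s$ for $J$.
\end{prop}

We first describe $Y(J\#H)$. Let $T\subset Y(H)$ be the image of
$\partial E(H)$, and let $y\subset T$ be a curve in the class
$\mu_1=\mu_2$. Tying $J$ into a component of $H$ amounts to replacing
a neighborhood of a meridian of that component by $E(J)$. So
$$Y(J\#H)=\big(Y(H)\backslash\mathrm{int}(\Nd(y))\big)\cup E(J),$$
where the meridian of $J$ is glued to the framing of $y$ given by $T$.
Let $T_J=\partial E(J)$. There is a parallel copy of $T$ on each side
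of $\Nd(y)$. One of them is $T_0$, and we call the other $T_1$. These
three tori cut $Y(J\#H)$ into
$$E(J),\qquad E(H),\qquad P\times S^1,$$
where $P$ is a pair of pants and the $S^1$--fibres are parallel to
$y$.

\begin{lem}\label{lem:Tori}
The manifold $Y(J\#H)$ is irreducible, and each incompressible torus
in it is isotopic to $T_0$, $T_1$ or $T_J$. Moreover, there is an
orientation-preserving homeomorphism of $Y(J\#H)$ taking $T_1$ to
$T_0$.
\end{lem}
\begin{proof}
The three pieces are irreducible and have incompressible boundary, so
their union is irreducible.

If $s\ge4$, then $E(H)$ is Seifert fibred over an annulus with one
exceptional fibre. Its fibres meet the meridians of $H$ once, so they
do not match the fibres of $P\times S^1$. If $s=2$, then $E(H)$ is a
product between $T_0$ and $T_1$. The two meridians of $H$ are
different slopes in this product, so the fibres of $P\times S^1$ on
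its two sides do not match. In both cases our tori give the JSJ
decomposition, after discarding $T_1$ when $s=2$. Every incompressible
torus in one of the pieces is boundary parallel, and the first claim
follows.

A $(2,\pm s)$ torus link is invertible and its components are
interchangeable. So there is an orientation-preserving homeomorphism
$\rho$ of $E(H)$ which exchanges $\mu_1$ with $\mu_2$, and $\lambda_1$
with $\lambda_2$. On the first boundary torus, both $\rho\circ g$ and
$g^{-1}\circ\rho$ induce
$$\mu_1\mapsto\mu_1,\qquad\lambda_1\mapsto-\lambda_1-f\mu_1.$$
Hence, after an isotopy, $\rho$ descends to a homeomorphism of $Y(H)$.
This homeomorphism preserves $T$, exchanges its two sides, and
preserves the oriented framed curve $y$. After a further isotopy
supported near $y$, it is the identity on $\Nd(y)$. Extend it by the
identity over $E(J)$. The result exchanges $T_0$ and $T_1$.
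\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Reduce}]
Let $L=J\#H$. A nonseparating torus in an irreducible manifold is
incompressible, and $T_J$ separates. So by Lemma~\ref{lem:Tori} and
Proposition~\ref{prop:Bands}, $K$ has genus one and $K=K(b)$ for an
unknotting band $b$. Let $U=L_b$.

By Theorem~\ref{thm:EM}, some decomposing sphere $\Omega$ for $L$
crosses $b$ in one arc $\delta$. The two points of $L\cap\Omega$ lie
on the same component of $L$, so $\delta$ cannot run from $L_1$ to
$L_2$. It therefore runs across the waist of $b$. Thus $U$ meets
$\Omega$ in the four points $\partial\delta\cup(L\cap\Omega)$.

Choose an arc $\delta'\subset\Omega\backslash\delta$ joining the two
points of $L\cap\Omega$, and a curve $\kappa\subset\Omega$ separating
$\delta$ from $\delta'$. Then $\kappa$ encircles the waist of $b$.

Both $J$ and $H$ are prime. By uniqueness of prime decomposition
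\cite{Ha}, we can name the balls bounded by $\Omega$ as $B$ and $B'$
so that
$$(U\cap B)\cup\delta\cup\delta'=H,\qquad
(U\cap B')\cup\delta\cup\delta'=J.$$
Let $V,X$ be the double branched covers of $(B,U\cap B)$ and
$(B',U\cap B')$. Filling them along the slope of $\kappa$ gives
$\Sigma(H)$ and $\Sigma(J)$, respectively.

Since $V\cup X=\Sigma(U)=S^3$, one of $V,X$ is a solid torus. We claim
that $V$ is. Otherwise $X$ is a solid torus, so $\Sigma(J)$ is a lens
space and $s=2$. Then $V$ is the exterior of a nontrivial knot with a
surgery yielding $\Sigma(H)=\mathbb RP^3$, which is impossible by
\cite{KMOS}.

Hence $U\cap B$ is a rational tangle. Its distance from the slope of
$\kappa$ is $|H_1(\Sigma(H))|=s$. Pushing $\delta$ and $\delta'$ into
$B$, we see that $B$ is an unknotting ball of order $s$ for $J$, with
$U_B=U$ and $\kappa_B=\kappa$. So $K=K(B)$.
\end{proof}

This construction can be reversed. Suppose $B$ is an unknotting ball
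of even order $s$ for $J$. Push the two strands of $J\cap B$ to
disjoint arcs $\delta,\delta'\subset\partial B$, and let
$$H_B=(U_B\cap B)\cup\delta\cup\delta'.$$
This is a two-bridge link with determinant $s$, so it has two
components.

Take a bicollar $\partial B\times[-1,1]$ in which $U_B$ is vertical,
with $\partial B\times1$ outside $B$. Surgery on $U_B$ along the band
$b=\delta\times[-1,1]$ gives the link $J\#H_B$, with decomposing
sphere $\partial B$. The band splits one component into two, so an
orientation of $U_B$ induces one on $J\#H_B$. Now $b$ is an unknotting
band for this link, and $\kappa_B$ encircles its waist. By
Proposition~\ref{prop:Bands},
\begin{equation}\label{eq:Converse}
S^3_0(K(B))\cong Y(J\#H_B).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:UOne}]
The knot $J$ has unknotting number one if and only if it has an
unknotting ball of order $2$. If $B$ is such a ball, then $H_B$ is a
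Hopf link and (\ref{eq:Converse}) applies. Conversely, a surgery
yielding $Y(J\#H_\pm)$ has slope $0$, so
Proposition~\ref{prop:Reduce} provides such a ball.
\end{proof}

We also need a way to tell the knots $K(B)$ apart. The preimage of $B$
in $\Sigma(J)$ is a solid torus. Let $C(B)$ be its core.

\begin{lem}\label{lem:Distinguish}
Suppose $B_1,B_2$ are unknotting balls for $J$ with
$H_{B_1}=H_{B_2}=H$, and neither $C(B_1)$ nor $C(B_2)$ is
null-homotopic in $\Sigma(J)$.

1) Each $K(B_r)$ is hyperbolic.

2) If $K(B_1)=K(B_2)$, then some orientation-preserving homeomorphism
of $\Sigma(J)$ takes $C(B_1)$ to a curve freely homotopic to $C(B_2)$,
up to orientation.
\end{lem}
\begin{proof}
A proper arc $a\subset E(J)$ extends radially to an arc with both ends
on $J$. Its two lifts form a loop $\widetilde a$ in $\Sigma(J)$. A
proper homotopy of $a$ induces a free homotopy of $\widetilde a$. In
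particular, $\widetilde a$ is null-homotopic if $a$ is properly
homotopic into $\partial E(J)$.

Let $B$ be one of the two balls, and let $K^*\subset Y(J\#H_B)$ be the
dual knot of $K(B)$. It is obtained by closing up the core
$\{\mathrm{pt}\}\times[-1,1]$ of the band $b$. The piece $E(J)$ is the
complement of $B$ and of a slightly enlarged tubular neighborhood of
the link. So $K^*$ meets $T_J$ twice, and $a=K^*\cap E(J)$ runs from
$\partial B$ to the tube around $\delta\times1$.

Enlarge $B$ slightly so that it contains $\delta\times1$. The radial
extension of $a$ lies in this ball and joins the two strands of $J$.
It crosses the disk separating these strands once. Hence
$\widetilde a$ crosses a meridian disk of the covering solid torus
once, and is homotopic to $C(B)$.

It follows that $a$ is not properly homotopic into $T_J$. Neither is
the other arc of $K^*$, since it has intersection number $\pm1$ with
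$T_0$. Thus $K^*$ is represented by a cyclically reduced word of
length two in the amalgamated product given by $T_J$. By the conjugacy
theorem for amalgamated products, $K^*$ is not homotopic off $T_J$,
and its free homotopy class determines the proper homotopy class of
$a$.

1) The knot $K(B)$ has genus one by Theorem~\ref{thm:Genus}. It is not
a torus knot, since its $0$--surgery has a hyperbolic JSJ piece.
Suppose it is a satellite, and apply Theorem~\ref{thm:SolidTorus} to a
companion solid torus. In Case 1) the winding number is at least two,
so the genus is at least two by Schubert's inequality. Case 2) is
impossible because the $0$--surgery has $H_1=\mathbb Z$. In Case 3)
the companion torus is a separating incompressible torus in $Y(J\#H)$
disjoint from $K^*$. By Lemma~\ref{lem:Tori} it is isotopic to $T_J$,
a contradiction.

2) An isotopy from $K(B_1)$ to $K(B_2)$ gives an
orientation-preserving homeomorphism between their $0$--surgeries
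which matches the dual knots. By Lemma~\ref{lem:Tori}, it is isotopic
to a homeomorphism $h$ which takes the hyperbolic piece $E(J)$ to
$E(J)$. Let $a_1,a_2$ be the arcs above. Then $h(a_1)$ is properly
homotopic to $a_2$, up to orientation. By Theorem~\ref{thm:GL},
$h|E(J)$ preserves the meridian. So it extends to $(S^3,J)$ and lifts
to $\Sigma(J)$. The lift takes $\widetilde a_1$ to a loop homotopic to
$\widetilde a_2$.
\end{proof}

\section{Knots with exactly $n$ unknotting balls}

In this section we fix $n\ge1$ and set $m=2n+5$. We construct $J$ by
constructing its double branched cover.

Let $\iota$ be the rotation of $S^3=\mathbb R^3\cup\{\infty\}$ by
$\pi$ about the $x$--axis. In the ball $\{z\ge0\}\cup\{\infty\}$, let
$\tau^0$ consist of $m$ congruent semicircles in the plane $y=0$,
standing over disjoint intervals of the $x$--axis. Let $\tau$ be given
by Theorem~\ref{thm:Kawauchi}, and put
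$$\Lambda_j=\tau_j\cup\iota(\tau_j),\qquad
\Lambda=\Lambda_1\cup\dots\cup\Lambda_m,\qquad N=E(\Lambda).$$
The involution $\iota$ preserves each $\Lambda_j$ and has two fixed
points on it. The isotopies in Theorem~\ref{thm:Kawauchi} extend
equivariantly to $S^3$, fixing the axis. So each proper sublink of
$\Lambda$ is equivariantly isotopic to an unlink of round circles. In
particular, all linking numbers of $\Lambda$ are zero.

\begin{lem}\label{lem:Hyperbolic}
The manifold $N$ is hyperbolic.
\end{lem}
\begin{proof}
This is a standard gluing argument, as in Myers \cite{My}. Let $Z$ be
the exterior of $\tau$ in the ball. Then $N=Z\cup_F\iota(Z)$, where
$F$ is a sphere with $2m$ holes. The surface $\partial Z$ is the union
of $F$ and $m$ tubes, whose cores are essential and pairwise
non-parallel. Since $Z$ is irreducible and $\partial Z$ is
incompressible, $F$ is incompressible and $N$ is irreducible.

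Isotope an incompressible torus in $N$ to meet $F$ minimally. It
cannot lie in $Z$ or $\iota(Z)$, so $F$ cuts it into incompressible
annuli. Each of them is parallel to an annulus in $\partial Z$ or
$\partial(\iota(Z))$. By minimality the latter annulus does not lie in
$F$, so it is a neighborhood of one tube. Hence the torus is parallel
to a component of $\partial N$.

Thus $N$ is atoroidal. It has more than three boundary components, so
it is not Seifert fibred. By Thurston's hyperbolization theorem, $N$
is hyperbolic.
\end{proof}

\begin{lem}\label{lem:Cusps}
The components of $\Lambda$ can be numbered so that any
orientation-preserving homeomorphism of $N$ which preserves each of
the cusps $n+1,\dots,m$ also preserves each of the cusps $1,\dots,n$.
\end{lem}
\begin{proof}
By Mostow--Prasad rigidity we only need to consider isometries. Mark
one cusp, and let $\Gamma$ be the group of orientation-preserving
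isometries which preserve it. This group acts faithfully on the flat
cusp torus. The translations form an abelian subgroup $\Gamma'$ of
index at most $6$.

Mark one cusp in each $\Gamma'$--orbit with at least two elements.
This uses at most $(m-1)/2$ more cusps. Since $\Gamma'$ is abelian, an
element of $\Gamma'$ which preserves each marked cusp preserves every
cusp. So the elements of $\Gamma$ which preserve each marked cusp
induce a group of at most $6$ permutations of the cusps.

Marking a cusp moved by this group at least halves its order. After at
most two such steps the group is trivial. We have marked at most
$(m+5)/2=m-n$ cusps. Give the numbers $1,\dots,n$ to unmarked cusps.
\end{proof}

Let $s$ be a large even integer, and put
$$s_j=\left\{\begin{array}{ll}s,&1\le j\le n,\\
s+2j,&n<j\le m.\end{array}\right.$$
Let $\Sigma$ be the homology sphere obtained by $1/s_j$--surgery on
every $\Lambda_j$. Let $C_j\subset\Sigma$ be the core of the $j$th
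surgery, and let $X_j$ be the exterior of $C_j$ in $\Sigma$.

By Thurston's hyperbolic Dehn surgery theorem \cite{Th}, there is an
$\varepsilon>0$ depending only on $N$ such that the following holds
for all large $s$. The manifolds $\Sigma$ and $X_j$ are hyperbolic,
and $C_1,\dots,C_m$ are exactly the primitive closed geodesics in
$\Sigma$ of length less than $\varepsilon$. We take $s$ so large that
Lemma~\ref{lem:Short} also holds for this $\varepsilon$.

Since $\Lambda\backslash\Lambda_j$ is an unlink, filling $X_j$ along
the meridian of $\Lambda_j$ gives $S^3$. By Theorem~\ref{thm:GL},
\begin{equation}\label{eq:Distance}
\text{the only slope on $C_j$ yielding $S^3$ has distance $s_j$ from
its meridian.}
\end{equation}

\begin{lem}\label{lem:Isometry}
Every orientation-preserving isometry of $\Sigma$ preserves each
$C_j$.
\end{lem}
\begin{proof}
An isometry permutes the geodesics $C_j$, so it induces a
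homeomorphism of $N$. If it takes $C_j$ to $C_k$, then $s_j=s_k$ by
(\ref{eq:Distance}). So it preserves $C_j$ for every $j>n$. Now apply
Lemma~\ref{lem:Cusps}.
\end{proof}

The quotient $S^3/\iota$ is a $3$--sphere. The axis projects to an
unknot $U$, and $\Nd(\Lambda_j)$ projects to a ball $B_j$ which meets
$U$ in a rational tangle. Let $J$ be obtained from $U$ by replacing
each $U\cap B_j$ with the tangle of slope $1/s_j$. All $s_j$ are even,
so $J$ is a knot, and the orientation of the $x$--axis orients $J$.

We have $\Sigma(J)=\Sigma$, and we still write $\iota$ for the
covering involution. By the orbifold theorem \cite{BP}, $\iota$ is
conjugate to an isometry. Its fixed set is then a simple closed
geodesic, whose complement is hyperbolic \cite{Ko}. This complement
covers the complement of $J$, so $J$ is a hyperbolic knot.

\begin{lem}\label{lem:Exist}
The balls $B_1,\dots,B_n$ are unknotting balls of order $s$ for $J$,
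with $C(B_i)=C_i$. The links $H_{B_i}$ are all equal to one oriented
$(2,\pm s)$ torus link $H$.
\end{lem}
\begin{proof}
Let $i\le n$. Replace $J\cap B_i$ by $U\cap B_i$. The resulting knot
$U_{B_i}$ has double branched cover $S^3$, so it is the unknot by
Waldhausen \cite{Wa}. This proves the first claim.

Since all $s_j$ are even, we can orient $U_{B_i}$ to agree with $U$
outside the balls $B_j$, $j\ne i$. Then $H_{B_i}$ is determined by the
oriented tangle $U\cap B_i$ and the slope $1/s$. These data depend
only on $\iota$, its oriented axis and the single component
$\Lambda_i$. Each $\Lambda_i$ is equivariantly isotopic to a round
circle, and these circles differ by translations along the axis. So
the oriented link $H_{B_i}$ does not depend on $i$.

The double branched cover of $H_{B_i}$ is the union of two solid tori
with meridians $\mu$ and $\mu+s\lambda$, where $\mu,\lambda$ are the
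meridian and longitude of $\Lambda_i$. It is the lens space
$L(s,\pm1)$, so the two-bridge link $H_{B_i}$ is a $(2,\pm s)$ torus
link.
\end{proof}

\begin{lem}\label{lem:NoOther}
If $B$ is any unknotting ball of order $s$ for $J$, then
$K(B)=K(B_i)$ for some $i\le n$.
\end{lem}
\begin{proof}
Let $X\subset\Sigma$ be the preimage of
$S^3\backslash\mathrm{int}(B)$. It is the exterior of $C(B)$, and it
has an $S^3$ filling at distance $s$ from the meridian of $C(B)$.
Since $\Sigma$ is a homology sphere, it is the $\pm1/s$--surgery on a
knot in $S^3$, with core $C(B)$. By Lemma~\ref{lem:Short}, $C(B)$ is
isotopic to some $C_i$. By (\ref{eq:Distance}), $s_i=s$, so $i\le n$.

Choose a homeomorphism $h$ of $\Sigma$, isotopic to the identity, with
$h(X)=X_i$. The involutions $\iota$ and $h\iota h^{-1}$ are homotopic.
They both preserve $X_i$ and have fixed points in it. By
Lemma~\ref{lem:Involutions}, $h|X$ is homotopic to a homeomorphism
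$$h'\co X\to X_i$$
which commutes with $\iota$. This map preserves orientation and takes
the meridian of $C(B)$ to the meridian of $C_i$. By
(\ref{eq:Distance}), it also matches the two slopes which yield $S^3$.

Passing to quotients, we get a homeomorphism between the tangles
outside $B$ and $B_i$. Up to isotopy it takes $\kappa_B$ to
$\kappa_{B_i}$. It also takes the slope of $U_B\cap B$ to that of
$U_{B_i}\cap B_i$, so it extends over these rational tangles. Hence
$$(S^3,U_B,\kappa_B)\cong(S^3,U_{B_i},\kappa_{B_i}),$$
and $K(B)=K(B_i)$ by Definition~\ref{defn:Ball}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $Y=Y(J\#H)$, and let $K_i=K(B_i)$ for $1\le i\le n$. By
Lemma~\ref{lem:Exist} and (\ref{eq:Converse}), $S^3_0(K_i)\cong Y$ for
every $i$.

Conversely, suppose $S^3_0(K)\cong Y$. Since $\Sigma(J)$ is
hyperbolic, Proposition~\ref{prop:Reduce} applies. So $K$ has genus
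one, and $K=K(B)$ for an unknotting ball $B$ of order $s$. By
Lemma~\ref{lem:NoOther}, $K$ is one of $K_1,\dots,K_n$.

The geodesics $C_i$ are not null-homotopic, so each $K_i$ is
hyperbolic by Lemma~\ref{lem:Distinguish}. Suppose $K_i=K_j$. By the
same lemma and Mostow rigidity, some orientation-preserving isometry
of $\Sigma$ takes $C_i$ to a geodesic homotopic to $C_j$, hence to
$C_j$ itself. By Lemma~\ref{lem:Isometry}, $i=j$. Thus exactly $n$
knots have $0$--surgery $Y$.

Finally, the JSJ piece $E(H)$ contains the only exceptional fibre in
the Seifert pieces of $Y$, and this fibre has order $s/2$. So
different values of $s$ give different manifolds $Y$.
\end{proof}

\end{document}
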